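\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\hM}{\widehat M}
\newcommand{\hcF}{\widehat{\mathcal F}}
\newcommand{\mm}{\mathrm m}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alive}{\mathbf 1_{\mathrm{alive}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\conorm}[1]{\|#1\|_{\min}}
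\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\Jac}{Jac}

\title{Physical measures for foliated geodesic flows\\ without transverse conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth foliation of a closed manifold, with negatively curved leaves and no transverse invariant measure. When it is transversally conformal, Alvarez and Yang proved that it has finitely many minimal sets and that finitely many physical measures describe almost every leafwise geodesic. We obtain these conclusions without conformality, in every codimension and for transverse Lyapunov exponents of any sign, zero included, unless the linear holonomy of some non-contracting Gibbs $u$-state is degenerate. In codimension two the only obstruction is a measurable holonomy-invariant line field, and this obstruction does occur.
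\end{abstract}

\section*{Introduction}

The geodesic flow of a foliation with negatively curved leaves is hyperbolic along the leaves, but nothing is prescribed in the transverse direction. This paper studies how far the absence of a transverse invariant measure determines its statistical behaviour.

Throughout, $\F$ is a $C^\infty$ foliation of codimension $q\geq1$ of a closed Riemannian manifold $M$, and its leaves have negative sectional curvature. We write $\hM$ for the bundle of unit vectors tangent to $\F$, $\hcF$ for its foliation by the unit tangent bundles of the leaves, $G_t$ for the foliated geodesic flow and $\NN$ for the normal bundle. The \emph{basin} $\B(\mu)$ of an invariant probability measure is the set of vectors whose forward time averages converge to $\mu$. The measure is \emph{physical} if its basin has positive Lebesgue measure.

Alvarez and Yang \cite[Theorem A]{AY} treated transversally conformal foliations. They showed that either there is a transverse invariant measure, or there are finitely many minimal sets, each carrying one physical measure, and the basins have full measure. They single out the case of several transverse exponents as a difficult problem. Their proof rests on the fact that every Gibbs $u$-state contracts the transverse direction, and this is false without conformality.

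\paragraph{Finiteness of physical measures --} Let $\mu$ be an ergodic Gibbs $u$-state (see \S\ref{s:hyp}). Its \emph{transverse exponents} $\lambda_1\geq\dots\geq\lambda_q$ are those of the linear holonomy along the flow. We call $\mu$ \emph{contracting} if $\lambda_1<0$.

For $1\leq k<q$ and $x\in M$, let $\cS_k(x)\subset\bigwedge^k\NN_x$ be the space of multivectors whose upper exponent is smaller than $\lambda_1+\dots+\lambda_k$ along almost every geodesic ray issued from $x$. Asymptotic rays have the same holonomy up to bounded factors, and the Lebesgue class at infinity does not depend on the base point. Hence $\cS_k$ is a Borel field of subspaces which is \emph{invariant under the linear holonomy along all leafwise paths}. Its dimension is $\mu$-almost everywhere constant, and it is a proper subspace by the Gibbs property.

We call $\mu$ \emph{degenerate} if, for some $k<q$, either $\lambda_k=\lambda_{k+1}$ or $\cS_k\neq0$ almost everywhere. Thus $\mu$ is non-degenerate as soon as its transverse spectrum is simple and the exterior powers of the linear holonomy are measurably irreducible.

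\begin{maintheorem}\label{t:main}
Let $\F$ be a smooth foliation of a closed manifold, of any codimension, with negatively curved leaves. At least one of the following holds.
\begin{enumerate}
\item[(i)] There is a transverse holonomy-invariant measure.
\item[(ii)] Some ergodic Gibbs $u$-state is degenerate and not contracting.
\item[(iii)] $\F$ has finitely many minimal sets, and each of them carries a unique Gibbs $u$-state. These are the only ergodic Gibbs $u$-states, and they are physical. For every $x\in M$, almost every $v\in T^1_x\F$ belongs to one of their basins. In particular the basins have full Lebesgue measure.
\end{enumerate}
\end{maintheorem}

No assumption is made on the signs of the exponents, and there is no domination or volume condition. For a transversally conformal foliation without invariant measure all ergodic Gibbs $u$-states are contracting \cite{AY}, so (ii) does not arise and we recover the dichotomy of Alvarez and Yang.

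\paragraph{Codimension two --} Here the second alternative has a simple form.

\begin{maincoro}\label{c:two}
Let $\F$ be a smooth codimension two foliation of a closed manifold with negatively curved leaves. Then (i) or (iii) holds, unless there is an ergodic Gibbs $u$-state with $\lambda_1\geq0>\lambda_2$ whose contracted Oseledets line depends only on the base point, and so defines a measurable holonomy-invariant line field.
\end{maincoro}

This exception cannot be omitted. In Section \ref{s:two} we give a codimension two foliation with neither a transverse invariant measure nor a physical measure, and another one for which (iii) holds with $\lambda_1>0$. For $q\geq3$ we do not know whether multiple exponents can be removed from (ii) when the linear holonomy is irreducible.

\paragraph{Related results --} The conformal dichotomy was first proved for harmonic measures by Deroin and Kleptsyn \cite{DK}. Bonatti, G\'omez-Mont and Mart\'inez \cite{BGM}, following Bonatti and Viana \cite{BV}, proved finiteness in any codimension when all Gibbs $u$-states are contracting. Bonatti, Eskin and Wilkinson \cite{BEW} treated projective bundles over hyperbolic surfaces.

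The closest results with nonnegative exponents concern random or partially hyperbolic diffeomorphisms. Brown and Rodriguez Hertz \cite{BRH} classified the hyperbolic stationary measures on surfaces, with a non-random stable line as an obstruction; see \cite{BEFRH} for higher dimensions. Carrasco, Obata, Saghin and Yang \cite{COSY} obtain finitely many physical measures for partially hyperbolic maps whose two-dimensional center is expanding on average, which excludes zero exponents. B\'enard and Zhang \cite{BZ} allow zero exponents, for random walks close to volume-preserving ones. Tsujii and Zhang \cite{TZ} treat perturbations of time-one maps of generic conservative three-dimensional Anosov flows. We do not use these results.

\paragraph{The method --} We replace the flow by a random walk and prove that its Abel means are equicontinuous (Theorem \ref{t:equi}). Suppose that such a mean oscillates at a very small transverse scale. Carried along the walk, the profile of this oscillation is a bounded martingale, so it hardly changes. Two nearby copies of the profile must then agree under projection along almost every slow Oseledets direction, which leaves very little room for them. On the other hand, the absence of an invariant measure forces many trajectories to come close to each other.

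Comparing two nearby points along different futures is an idea of Dolgopyat \cite{Do} and of Benoist and Quint \cite{BQ}. The spaces $\cS_k$ come from Furstenberg and Kifer \cite{FK}. That the absence of invariant measures prevents concentration is the theme of Gorodetski, Kleptsyn and Monakov \cite{GKM}.

\paragraph{Outline --} Section \ref{s:prelim} introduces the walk and its large deviations. Section \ref{s:equi} proves equicontinuity. Theorem \ref{t:main} is deduced in Section \ref{s:fin}. Section \ref{s:two} contains the proof of Corollary \ref{c:two} and the examples.

\section{Preliminaries}\label{s:prelim}

The letters $C,c,\theta$ denote positive constants depending only on the foliation and the metric. They may change from line to line.

\subsection{Foliated hyperbolicity}\label{s:hyp}

\paragraph{Gibbs states --} The leaves of $\hcF$ are subfoliated by the invariant foliations $\W^s,\W^u,\W^{cs},\W^{cu}$. Each unstable leaf $W$ carries a measure $\mm_W$, defined up to a scalar, whose density $\psi$ with respect to volume satisfies
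\[\psi(v')/\psi(v)=\lim_{t\to\infty}\Jac^uG_{-t}(v')/\Jac^uG_{-t}(v).\]
The flow sends $\mm_W$ to a multiple of $\mm_{G_tW}$. A \emph{Gibbs $u$-state} is an invariant probability measure with these conditional measures. A \emph{Gibbs $s$-state} is the image of one by $v\mapsto-v$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Local invariant manifolds, in the $C^1$ topology, and the densities $\psi$ are H\"older functions of the point of $\hM$. In a leaf, the stable holonomy between bounded center-unstable discs at distance $s$ moves points by $O(s^\theta)$ and has Jacobian $1+O(s^\theta)$. The Liouville measure of a leaf is invariant, and locally uniformly equivalent to the product of the volumes of $\W^u$ and $\W^{cs}$. Unstable leaves and unit spheres define the same measure class at infinity. See \cite{Al,BGM}. The H\"older bounds have the usual proof: each object is an exponentially fast limit of smooth objects defined in time $t$, whose derivatives on $\hM$ are $O(e^{Ct})$.
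\item[(F2)] The Gibbs $u$-states form a compact convex set which contains their ergodic components. An invariant measure with absolutely continuous unstable conditionals is a Gibbs $u$-state. For almost every vector of every unstable leaf, all limits of the time averages are Gibbs $u$-states \cite[Theorem 1 and \S3]{BGM}.
\item[(F3)] If a measure is both a Gibbs $u$-state and a Gibbs $s$-state, then $\F$ has a transverse invariant measure \cite[Theorem A]{Al}.
\item[(F4)] Let $\mu$ be ergodic and contracting. For $\mu$-almost every $v$ and every $r$, the volume of $W^u_r(v')\setminus\B(\mu)$ tends to $0$ as $v'\to v$. This is the absolute continuity of Pesin's stable manifolds, as used in \cite{BV,BGM} and \cite[\S3.2]{AY}.
\end{enumerate}

\paragraph{Charts --} Fix a finite foliated atlas of $\hcF$ by boxes, and $\delta>0$ such that every point is at distance at least $3\delta$ from the boundary of some chart. Points always come with a chart, and $v+y$ is the point obtained by adding $y\in\R^q$ to the transverse coordinate of $v$. All sets considered below stay at distance $\delta$ from the boundary of their chart. The successive positions of the walk are given, by a Borel rule, charts with margin $3\delta$.

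\subsection{A random walk}

\paragraph{Definition --} On an unstable leaf $W$ put $\chi=\max(0,1-\dist^u)$ and $\bar\chi(v)=\int\chi(v,\cdot)\,d\mathrm{vol}^u$. From $v$, choose $o\in W$ with density $\chi(v,o)/\bar\chi(v)$. Then choose $v'$ with law proportional to $\chi(o,v')\bar\chi(v')^{-1}\mm_W(dv')$. The jump $v\mapsto v'$ is reversible for $\mm_W$, has bounded length, and has a bounded H\"older density. One step of the walk is such a jump, followed by the flow for an independent time, uniform in $[1,2]$.

We denote the walk by $(v_n)$, its law by $\PP_v$ and the elapsed flow time by $t_n$. The holonomy along its first $n$ steps is written $v+y\mapsto v_n+h_n(y)$, and $A_n=Dh_n(0)$. Then $\|A_n^{\pm1}\|\leq e^{Cn}$, and $\|D^2h_n\|\leq e^{Cn}$ on the ball of radius $e^{-Cn}$.

\begin{lemma}\label{l:shadow}
\begin{enumerate}
\item The limit $\bar v=\lim G_{-t_n}v_n\in W^u(v)$ exists, and $v_n$ stays at bounded unstable distance from $G_{t_n}\bar v$. Given the times, $\bar v$ has a uniformly bounded density on a bounded unstable disc.
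\item Given the times, if $v$ is distributed according to $\mm_W$ or to a Gibbs $u$-state, then so is $\bar v$.
\item The stationary measures are the Gibbs $u$-states, and the two notions of ergodicity agree.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $G_{-t_n}v_n$ and $G_{-t_{n+1}}v_{n+1}$ are $Ce^{-cn}$-close in $W^u(v)$. Every jump preserves the measures $\mm_W$, and the first one has bounded density. This gives the first two items, and shows that Gibbs $u$-states are stationary. Since the flow time is random, a set invariant under the walk is invariant under the flow, up to a null set. So an ergodic Gibbs $u$-state is ergodic for the walk.

Conversely, let $\nu$ be ergodic and stationary. The measure $\mu=\frac23\EE_\nu\int_0^{t_1}\delta_{G_s\bar v}\,ds$ is a factor of the suspension of an ergodic process. By (F2) it is an ergodic Gibbs $u$-state. The set of starting points from which the walk almost surely equidistributes to $\mu$ has full volume in $\mu$-almost every center-unstable leaf. It then contains the whole of such a leaf, because one step is absolutely continuous. These leaves have full $\nu$-measure, so $\nu=\mu$.
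\end{proof}

\begin{lemma}\label{l:couple}
There is $\delta_1>0$ with the following properties. Distances are measured in the universal covers of the leaves.
\begin{enumerate}
\item If $v,v'$ are at distance $s\leq\delta_1$ in a leaf, their walks can be coupled so that, with probability at least $1-Cs^\theta$, we have $\dist(v_n,v_n')\leq Cs^\theta e^{-cn}$ for all $n$.
\item If $v'=v+y$ with $|y|\leq e^{-Cn}$, they can be coupled so that, with probability at least $1-e^{Cn}|y|^\theta$, we have $\dist(v_i',v_i+h_i(y))\leq e^{Cn}|y|^\theta$ for all $i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf h$ be the stable holonomy from $W^{cu}(v)$ to $W^{cu}(v')$. We have $\dist(v_n,\mathsf hv_n)\leq Cs^\theta e^{-cn}$. By (F1), $\mathsf h$ sends the transition law from $v_n$ to the one from $\mathsf hv_n$, up to an error in total variation bounded by a power of this distance. The same holds for the first steps from $v$ and $v'$. These errors are summable, and successive maximal couplings give the first item.

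For $n=1$ the second item is the H\"older dependence in (F1). In general, consider for $0\leq i\leq n$ the process which follows $v_l+h_l(y)$ for $l\leq i$ and then continues as the walk. Two consecutive such processes are coupled by the case $n=1$, followed by the first item. Glue these $n$ couplings.
\end{proof}

We decrease $\delta_1$ so that $\delta_1\leq1/4$ and $C\delta_1^\theta\leq1/4$, and we cut the leafwise factor of each chart into cubes of diameter at most $\delta_1$. For a leaf $L$, the lifts of these cubes to $T^1\widetilde L$ are called \emph{tiles}. A unit ball meets a bounded number of tiles.

\subsection{Large deviations}

\begin{lemma}\label{l:ld}
Let $S_n$ be a subadditive functional of the walk, with $|S_n|\leq Cn$ and $\EE_vS_n$ continuous in $v$. Suppose that $\lim\frac1n\EE_\mu S_n<0$ for every ergodic Gibbs $u$-state. Then, for every small $\beta>0$, $\sup_v\EE_ve^{\beta S_n}$ decays exponentially.
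\end{lemma}

\begin{proof}
Suppose that for every $n$ there is a starting point with $\EE S_n\geq0$. A limit $\mu$ of the averaged laws of $v_0,\dots,v_{n-1}$ is stationary, and subadditivity gives $\EE_\mu S_l\geq0$ for all $l$. Some ergodic component then contradicts the hypothesis. Hence $\sup_v\EE_vS_n<0$ for some $n$, and $\sup_v\EE_ve^{\beta S_n}<1$ for small $\beta$. Iterate with the Markov property.
\end{proof}

From here to the end of Section \ref{s:fin} \emph{we assume that alternatives (i) and (ii) of Theorem \ref{t:main} both fail}.

\paragraph{Typical paths --} By (F3), the Gibbs $u$-states and the Gibbs $s$-states form disjoint compact convex sets. So there is a Lipschitz function $g$ on $\hM$ whose integral is $>1$ for the former and $<0$ for the latter. For $x,x'\in\widetilde L$ let $I(x,x')$ be the integral of $g$ along the geodesic segment from $x$ to $x'$. In pinched negative curvature, moving the endpoints by a bounded amount changes $I$ by a bounded amount. Let $x_n\in\widetilde L$ be the base point of the lifted walk.

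\begin{lemma}\label{l:typical}
There is $c_0\in(0,1)$ such that, for all large $N$:
\begin{enumerate}
\item $\PP_v\big(I(x_0,x_N)<N\big)\leq e^{-c_0N}$ for every $v$;
\item for every leaf $L$ and every $x'\in\widetilde L$,
\[\sum_{\mathsf T}\ \sup_{v\in\mathsf T}\PP_v\big(\dist(x_N,x')\leq1\big)\leq e^{-c_0N},\]
where $\mathsf T$ ranges over the tiles containing a vector whose base point $x$ satisfies $I(x,x')\geq N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I(x_0,x_n)=\int_0^{t_n}g(G_s\bar v)\,ds+O(1)$. Thus $n-I(x_0,x_n)+C$ is subadditive, with drift $1-\frac32\int g\,d\mu<0$. Lemma \ref{l:ld} gives the first item.

The function $v\mapsto g(-v)$ has negative integral for all Gibbs $u$-states. The same argument gives $\PP_v\big(\int_0^tg(-G_s\bar v)\,ds\geq0\big)\leq Ce^{-ct}$. Integrate over unstable discs, using Lemma \ref{l:shadow}(2), and reverse the vectors. We find that the set $Y_t$ of vectors $v'$ based within distance $C$ of $x'$, with $\int_{-t}^0g(G_sv')\,ds\geq0$, has Liouville measure $O(e^{-ct})$.

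Let $\mathsf T$ and $x$ be as in the statement, and $t=\lceil\dist(x,x')\rceil$. The corresponding term vanishes unless $N-C\leq t\leq2N+C$. If $x_N$ is near $x'$, then $G_t\bar v$ is based at bounded distance from $x'$. Saturate this set of vectors $\bar v$ by local center-stable manifolds. By Lemma \ref{l:shadow}(1) and (F1), the term is at most $C$ times the Liouville measure of the vectors based near $x$ whose image by $G_t$ is based near $x'$. This image has the same measure, and is contained in $Y_t$ when $N$ is large. For fixed $t$ the images have bounded overlap as $\mathsf T$ varies. So the sum is $O(Ne^{-cN})$.
\end{proof}

\paragraph{Killing the walk --} For an ergodic Gibbs $u$-state put $p_\mu(v)=\PP_v(\bar v\in\B(\mu))$. If $\mu$ is contracting, let $O_\mu$ be the interior of $\{p_\mu>1/2\}$. By (F4) and Lemma \ref{l:shadow}, $\mu(O_\mu)=1$, while $\mu'(O_\mu)=0$ for every other ergodic Gibbs $u$-state. The open sets $O_\mu$ are disjoint, hence countably many. Let $O$ be their union, and choose a Lipschitz function $\rho:\hM\to[1/2,1]$ with $\{\rho<1\}=O$.

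Given $z\in(0,1]$, we kill the walk at each step with probability $1-z\rho(v_n)$. The word \emph{alive} refers to this killing, at the time under consideration. All estimates are uniform in $z$.

\paragraph{Singular flags --} For $A\in\mathrm{GL}_q(\R)$ let $s_1\geq\dots\geq s_q$ be the singular values, and let $E_k(A)$ be the span of the last $q-k$ right singular vectors. Thus $E_0=\R^q$ and $E_q=0$. We write $\conorm{\cdot}$ for the conorm. If a $k$-plane $\Pi$ makes an angle at least $\eps$ with $E_k(A)$, then $\conorm{A|_\Pi}\geq c\eps s_k$, and the projection onto $\Pi$ along $E_k(A)$ has norm at most $C/\eps$.

\begin{lemma}\label{l:flag}
For $1\leq k<q$, every $v$, every $k$-plane $\Pi$ and every $\eps>0$,
\begin{align*}
\PP_v\big(\text{alive},\ s_{k+1}(A_n)>e^{-cn}s_k(A_n)\big)&\leq Ce^{-cn},\\
\PP_v\big(\text{alive},\ \angle(\Pi,E_k(A_n))<\eps\big)&\leq C(\eps^c+e^{-cn}).
\end{align*}
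\end{lemma}

\begin{proof}
The linear holonomy lifts $\F$ to a foliation of the Grassmann bundle of $k$-planes of $\NN$, whose leaves cover those of $\F$. Lemmas \ref{l:shadow}--\ref{l:ld} apply to it. As in the gap condition of \cite{BZ}, put
\[D_n=\|A_n:\R^q/\Pi\to\R^q/A_n\Pi\|\,\big/\,\conorm{A_n|_\Pi}.\]
Computed with the Riemannian norm of $\NN$, which changes it by a bounded factor, $D_n$ is submultiplicative.

Let $\nu$ be an ergodic Gibbs $u$-state of the lifted foliation with $\int\log\rho\,d\nu=0$. Its projection is not contracting, hence not degenerate. The line $\bigwedge^k\Pi$ has exponent $\lambda_1+\dots+\lambda_k$: otherwise, by the Gibbs property of $\nu$ and (F1), it would lie in $\cS_k$. Therefore $\Pi$ carries the top $k$ exponents and the quotient carries the others. So $\lim\frac1n\EE_\nu\log D_n=\frac32(\lambda_{k+1}-\lambda_k)<0$.

It follows that Lemma \ref{l:ld} applies to $\log D_n+l\sum_{i<n}\log\rho(v_i)$ for some large $l$. Indeed, a limit of counterexamples as $l\to\infty$ would satisfy $\int\log\rho\,d\nu=0$ and $\EE_\nu\log D_n\geq0$ for all $n$, which we have just excluded. Taking $\beta\leq1/l$, we get
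\[\EE_v[\alive D_n^\beta]\leq Ce^{-cn}.\]
Since $s_{k+1}/s_k\leq D_n$, the first estimate follows.

Let $\pi_n$ be the projection onto $\Pi$ with kernel $A_n^{-1}((A_n\Pi)^\perp)$. Then $\|\pi_{n+1}-\pi_n\|\leq CD_n$, so $\EE_v[\alive\|\pi_n\|^\beta]\leq C$. For a unit vector $y\in E_k(A_n)$ we have $|A_n\pi_ny|\leq s_{k+1}$, hence $|\pi_ny|\leq D_n$. When $D_n\leq1/2$ the angle is therefore at least $1/(2\|\pi_n\|)$. This gives the second estimate.
\end{proof}

\section{Equicontinuity of the Abel means}\label{s:equi}

For $z\in(0,1)$ and a Lipschitz function $\phi$ on $\hM$, put
\[u_{z,\phi}(v)=(1-z)\sum_{n\geq0}z^n\,\EE_v\big[\rho(v_0)\cdots\rho(v_{n-1})\,\phi(v_n)\big].\]
Let $\UU$ be the family of these functions with $\|\phi\|_\infty\leq1$ and $(1-z)\Lip\phi\leq1$. They are bounded by $1$. Our main technical result is the following.

\begin{maintheorem}\label{t:equi}
Assume that alternatives (i) and (ii) of Theorem \ref{t:main} fail. For every $a>0$ there is $C_a$ such that
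\[|u(v)-u(v')|\leq C_a|\log\dist(v,v')|^{-a}\]
for all $u\in\UU$ and all $v,v'\in\hM$ with $\dist(v,v')\leq1/2$.
\end{maintheorem}

\subsection{Averages over transverse discs: proof of Theorem \ref{t:equi}}

\paragraph{The mean value formula --} By Lemma \ref{l:couple}(1), the functions of $\UU$ are uniformly H\"older along the leaves. They satisfy $u(v)=(1-z)\phi(v)+z\rho(v)\EE_vu(v_1)$. Apply this at $v+y$, use Lemma \ref{l:couple}(2) with $n=1$, and iterate. For $|y|\leq e^{-Cn}$ we obtain
\begin{equation}\label{e:mv}
u(v+y)=\gamma_n(v)+\EE_v\big[\alive\,u(v_n+h_n(y))\big]+O(e^{Cn}|y|^\theta),
\end{equation}
where $\gamma_n(v)$ does not depend on $y$. The walk is alive with probability at most $z^n$. Hence each $u\in\UU$ is H\"older on $\hM$, with constants depending on $z$.

\paragraph{Convex bodies --} A \emph{$k$-body} is a compact convex set $B$ with nonempty interior in an affine $k$-plane of a transversal $v+\R^q$. We denote its inradius by $\inr B$, with $\inr B=\infty$ if $k=0$, and the average of $u$ on $B$ by $\av u_B$. We shall often use an elementary fact.

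\begin{quote}
$(\ast)$\quad The uniform measure of $B$ changes by $O(\eps)$ in total variation under a map $\id+\zeta$, with $\zeta$ parallel to $B$, $|\zeta|\leq\eps\inr B$ and $\Lip\zeta\leq\eps$. The same holds under convolution with a probability measure on such translations.
\end{quote}

In particular $\av u_B$ is, up to $O(\eps)$, an average of the numbers $\av u_{B'}$, where $B'$ runs over balls of radius $\eps\inr B$. We call this \emph{cutting} $B$.

A quantity is \emph{negligible in $j$} if it is $O(j^{-a})$ for every $a$, uniformly in $u\in\UU$ and in the bodies involved. Consider the following two properties.

\begin{description}
\item[$(\mathrm D_k)$] For every $b\in(0,1)$, the difference $\av{u\circ(\id+\zeta)}_B-\av u_B$ is negligible in $j$, where $B$ is a $k$-body with $\inr B\geq e^{-j}$, and $\zeta:B\to\R^q$ satisfies $|\zeta|\leq e^{-j-j^b}$ and $\Lip\zeta\leq e^{-j^b}$.
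\item[$(\mathrm T_k)$] The same holds for constant maps $\zeta$.
\end{description}

\begin{proposition}\label{p:TD}
For $1\leq k<q$, $(\mathrm T_k)$ implies $(\mathrm D_k)$.
\end{proposition}

\begin{proposition}\label{p:DT}
For $1\leq k\leq q$, $(\mathrm D_k)$ implies $(\mathrm T_{k-1})$.
\end{proposition}

\paragraph{Proof of Theorem \ref{t:equi} --} Property $(\mathrm D_q)$ follows from $(\ast)$. The two propositions then give $(\mathrm T_0)$, which is the required estimate in the transverse direction. Along the leaves we already have a uniform H\"older bound. \hfill$\square$

\subsection{Proof of Proposition \ref{p:TD}}

Fix $b\in(0,1)$ and $u\in\UU$. Let $\Theta(m)$ be the supremum of $|\av{u\circ(\id+\zeta)}_B-\av u_B|$ over the $k$-balls $B$ of radius $\ell=e^{-j}$, with $2m\leq j\leq m^{1/b}$, and the maps with $|\zeta|\leq e^{-m}\ell$ and $\Lip\zeta\leq e^{-m}$. It suffices to prove that $\Theta(m)$ is negligible in $m$ for every $b$. Indeed, a body as in $(\mathrm D_k)$ can be cut into balls of radius $e^{-j-m}$ with $m=j^b/2$, and these are of the above kind for the exponent $b/2$.

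Let $B$ have center $v$ and direction $\Pi$. Put $n=\lfloor\eta m\rfloor$, where $\eta>0$ is a small constant, and $A=A_n$. Keep the constant $c$ of Lemma \ref{l:flag} fixed. Outside an event of negligible probability, either the walk is dead or
\[s_{k+1}\leq e^{-cn}s_k,\qquad\angle(\Pi,E_k(A))\geq e^{-cn/4}.\]
In the second case let $\pi$ be the projection onto $\Pi$ along $E_k(A)$, and write
\[h_n(y+\zeta(y))=A(y+\pi\zeta(y))+\zeta_1(y),\qquad\zeta_1=A(\id-\pi)\zeta+(h_n-A)\circ(\id+\zeta).\]
Since $\ell\leq e^{-2m}$ and $\eta$ is small, both $|\zeta_1|/\ell$ and $\Lip\zeta_1$ are at most $Ce^{-m-cn/2}\conorm{A|_\Pi}$.

Take $A(y+\pi\zeta(y))$ as a new variable. By $(\ast)$, the average of $u(v_n+h_n(y+\zeta(y)))$ over $B$ equals $\av{u\circ(\id+\zeta_2)}_{v_n+AB}$ up to $O(e^{-m/2})$. Here $\zeta_2$, extended to the whole plane, satisfies
\[|\zeta_2|\leq e^{-m+Cn}\ell,\qquad\Lip\zeta_2\leq e^{-m'},\qquad m'=(1+c\eta/3)m.\]
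Cut $v_n+AB$ into balls of radius $\ell'=e^{-C'n}\ell$, where $C'$ is a large constant independent of $\eta$. Then $2m'\leq\log(1/\ell')\leq(m')^{1/b}$ for large $m$, and $|\zeta_2|\leq e^{-m/2}\ell'$. On each ball, replacing $\zeta_2$ by its value at the center costs at most $\Theta(m')$. Removing this constant has negligible cost by $(\mathrm T_k)$. So our average is within $\Theta(m')$, plus a negligible error, of $\av u_{v_n+AB}$.

Apply this to $\zeta$ and to $0$, and use \eqref{e:mv}. For every $a$ and all large $m$ we get
\[\Theta(m)\leq2\Theta(m')+C_am^{-a}.\]
Since $u$ is H\"older, $\Theta(m)$ decays exponentially, at a rate depending on $u$. We may therefore iterate indefinitely. If $(1+c\eta/3)^a>2$, this gives $\Theta(m)=O(m^{-a})$ uniformly in $u$. \hfill$\square$

\subsection{Proof of Proposition \ref{p:DT}}

\paragraph{Slabs --} Fix $b\in(0,1/4)$. A \emph{slab} is a pair $(B,w)$, where $B$ is a $(k-1)$-body and $w\neq0$ is orthogonal to $B$, such that the \emph{depth} $j=\log(1/|w|)$ satisfies $j\geq1$ and $\inr B\geq e^{j^b}|w|$. Put
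\[f(s)=\av u_{B+sw},\qquad H(B,w)=\int_0^1f-\int_{-1}^0f.\]
We shall prove that $H(B,w)$ is negligible in the depth.

This implies $(\mathrm T_{k-1})$, with the exponent $2b$ and hence with any exponent. The component of the translation parallel to $B$ is handled by $(\ast)$. For the orthogonal component $w$, we have
\[\Big|f(0)-\int_0^1f\Big|\leq\sum_{i\geq1}|H(B+2^{-i}w,2^{-i}w)|,\]
and similarly for $f(1)$. If $\inr B\geq e^{-j}$ and $|w|\leq e^{-j-j^{2b}}$ with $j$ large, all these pairs are slabs. Their depths are at least $j+i\log2$, so the sum is negligible in $j$.

Fix $a\geq2$, and let $\|u\|_a$ be the supremum of $j^a|H|$ over all slabs. It is finite because $u$ is H\"older. Suppose, for a contradiction, that $\|u\|_a\to\infty$ along a sequence in $\UU$. For each $u$ choose a slab, of depth $j$, with $j^aH\geq\frac9{10}\|u\|_a$. Then $j\to\infty$. Put $H_*=j^{-a}\|u\|_a$. We have $H_*\geq j^{-a}$, so negligible quantities are $o(H_*/j)$, and
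\begin{equation}\label{e:max}
|H|\leq(j/j')^aH_*\quad\text{for every slab of depth }j'.
\end{equation}
From now on $j$ denotes this sequence, and $o(\cdot)$ refers to $j\to\infty$. We set $\kappa=c_0/(4q)$ and $R=e^{j^{1/4}}$. We let $T\in[\sqrt j,\sqrt j+N]$ be a multiple of a large integer $N$, which is independent of $j$ and will be chosen at the end.

\paragraph{Frames and profiles --} A \emph{frame} $p=(v,P,w,\ell)$ consists of a point $v$, a $(k-1)$-plane $P$, a nonzero vector $w\perp P$ and a radius $\ell$. Let $B$ be the ball of radius $\ell$ in $P$, and $f(s)=\av u_{v+B+sw}$. The \emph{profile} of $p$ is
\[Z_p(s)=\frac1{H_*}\int_0^s\Big(f(s')-\int_0^1f\Big)ds'\qquad(|s|\leq j),\]
extended by $0$. Note that $Z_p(0)=Z_p(1)=0$ and $Z_p(-1)=H(v+B,w)/H_*$. Cutting the chosen slab, we find a frame $p_0$ of depth $j$ with $\ell=e^{j^b/2}|w|$ and $Z_{p_0}(-1)\geq4/5$.

A frame evolves at random during a \emph{block} of $T$ steps. Choose $\xi_0$ uniformly in $B$ and, independently, run the killed walk from $v$. We call it the \emph{reference walk}. At time $n\leq T$ the \emph{particle} is at $v_n+A_n\xi_0$. It carries the plane $P_n=A_nP$, the component $w_n$ of $A_nw$ orthogonal to $P_n$, and the $k$-plane $\Pi_n=P_n\oplus\R w_n$. The new frame is
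\[p^+=(v_T+A_T\xi_0,\ P_T,\ w_T,\ R|w_T|).\]
If the walk has been killed we put $Z_{p^+}=0$.

We need one remark of linear algebra. Let $A$ be the linear holonomy up to the end of the block, starting from a time at which the plane and the vector are $P,w$. Put $U(y)=u(v_T+Ay)$. Suppose that $\hat w\in w+P$ satisfies
\begin{equation}\label{e:star}
|A\hat w|\leq R^{-2}\conorm{A|_P}\,|w|.
\end{equation}
For $k=1$ this condition is void. Then $A^{-1}w_T-\hat w$ lies in $P$ and has norm at most $|w|/R^2$. Also, $A^{-1}$ maps the ball of the new frame into the ball of radius $|w|/R$ of $P$. So the function $f$ of the new frame centered at $v_T+Ay$ is
\begin{equation}\label{e:smooth}
s\longmapsto\int U(y+s\hat w+\xi)\,d\nu_s(\xi),
\end{equation}
where $\nu_s$ is a probability measure on $\{\xi\in P:|\xi|\leq(1+|s|)|w|/R\}$ which does not depend on $y$. Condition \eqref{e:star} holds for the vector $\hat w\in(w+P)\cap E_{k-1}(A)$ as soon as
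\begin{equation}\label{e:gap}
s_k(A)\leq e^{-cj^{1/3}}s_{k-1}(A),\qquad\angle(P,E_{k-1}(A))\geq e^{-j^b/8}.
\end{equation}

\begin{lemma}\label{l:mart}
Fix $\kappa'>0$. Let $p$ have depth in $[\kappa'j,2j]$ and satisfy $e^{j^b/2}\leq\ell/|w|\leq R$. Then $Z_p(s)=\EE Z_{p^+}(s)+o(1/j)$ for every fixed $s$.
\end{lemma}

\begin{proof}
The number $H_*Z_p(s)/s$ is the difference between the averages of $u$ on the $k$-bodies $v+B+[0,s]w$ and $v+B+[0,1]w$. Apply \eqref{e:mv} with $n=T$. The term $\gamma_T(v)$ cancels and the error is negligible.

On these bodies $h_T-A_T$ has size at most $e^{CT}\ell^2$ and Lipschitz constant at most $e^{CT}\ell$. Their images have inradius at least $e^{-CT}|w|$ times a constant depending on $s$. By $(\mathrm D_k)$ we may replace $h_T$ by $A_T$.

If $k\geq2$, Lemma \ref{l:flag} allows us to assume \eqref{e:gap} whenever the walk is alive. Then $|\hat w-w|\leq e^{-j^b/4}\ell$, and $(\ast)$ allows us to replace $w$ by $\hat w$. Finally, average \eqref{e:smooth} over $y=\xi_0\in B$ and use $(\ast)$ again. All the errors are negligible.
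\end{proof}

\paragraph{A stopped martingale --} Put $p_{i+1}=p_i^+$ and $Z_i=Z_{p_i}$. Time is counted in steps of the walk, so that block $i$ starts at time $iT$. Let $\sigma$ be the first $i$ such that
\[Z_i(-1)<1/3\qquad\text{or}\qquad\operatorname{depth}(p_i)\leq\kappa iT.\]
By \eqref{e:max} and $a\geq2$, the depth of $p_i$ is at most $2j$ for $i<\sigma$. Hence $\sigma T\leq3j/\kappa$. The depth changes by at most $C$ at each step. Up to time $\sigma T$ it therefore stays in $[2\kappa'j,3j]$, for some $\kappa'\in(0,1)$ depending only on $\kappa$. Put $K=(\kappa')^{-a}$.

If a frame has radius $R|w|$ and depth in this range, then $(v+B+sw,rw)$ is a slab whenever $r>0$ and $|s|+r\leq j$. So \eqref{e:max} gives the Zygmund bound
\begin{equation}\label{e:zyg}
|Z(s+r)+Z(s-r)-2Z(s)|\leq Kr
\end{equation}
for its profile. This applies to $Z_i$ for $1\leq i\leq\sigma$. Together with $Z(0)=Z(1)=0$, it makes these profiles precompact for locally uniform convergence.

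There are $O(\sqrt j)$ blocks, so Lemma \ref{l:mart} gives $\EE Z_\sigma(-1)\geq4/5-o(1)$. Since $Z_\sigma(-1)\leq K$, the event $\Omega=\{Z_\sigma(-1)\geq1/3\}$ satisfies
\begin{equation}\label{e:Omega}
\PP(\Omega)\geq1/(3K).
\end{equation}
On $\Omega$ the particle is alive at time $n=\sigma T$ and has depth at most $\kappa n$. In particular $n\geq cj$.

By the same lemma, $\EE\sum_{1\leq i<\sigma}|Z_{i+1}(s)-Z_i(s)|^2$ is bounded for each fixed $s$. Put $d(Z,Z')=\int\min(1,|Z-Z'|)e^{-|s|}ds$. The Cauchy--Schwarz inequality and dominated convergence give
\begin{equation}\label{e:small}
\EE\sum_{1\leq i<\sigma}d(Z_{i+1},Z_i)=o(\sqrt j).
\end{equation}

\paragraph{Good particles --} Consider a particle alive at time $t=iT+n$, where $1\leq i<\sigma$ and $j^{1/3}\leq n\leq T-j^{1/3}$. Write $P_t,w_t,\Pi_t$ for the data it carries. For $\xi\in P_t$, let $Z^\xi$ be the profile obtained at the end of the block when the particle is displaced by $|w_t|\xi$ at time $t$, the reference walk being unchanged. We call the particle \emph{$\Lambda$-good} if
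\[\int_{\xi\in P_t,\ |\xi|\leq\Lambda}\EE\big[d(Z^\xi,Z_i)\mid\text{history up to }t\big]\,d\xi\leq1/\Lambda.\]
For $k=1$ the integral is the value at $\xi=0$. At all other times the particle is not good.

Fix $\Lambda$. The displacement amounts to translating $\xi_0$ by $|w_t|A_n^{-1}\xi$. When $A_n$ satisfies \eqref{e:gap}, this translation has length at most $\Lambda\ell/R$ by \eqref{e:star}. Since $\xi_0$ is independent of the walk, Lemma \ref{l:flag} and $(\ast)$ show that, given $p_i$, the expectation of $\alive\,d(Z^\xi,Z_i)$ exceeds that of $d(Z_{i+1},Z_i)$ by at most $o(1)$. Now use \eqref{e:small} and Markov's inequality. The expected number of times $t<\sigma T$ at which the particle is alive and not $\Lambda$-good is $o(j)$.

This remains true if $\Lambda$ tends to infinity slowly enough with $j$. We fix such a choice and simply say \emph{good}.

\paragraph{Rigidity of good particles --} The next lemma is the central step. It compares two possible histories of the process, the second one being marked with primes.

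\begin{lemma}\label{l:rigid}
Fix $D>0$ and let $j$ be large. Consider two good particles at the same time, in the same chart and the same leafwise cube. Let $Y,Y'$ be their transverse coordinates, and $P,w,\Pi$ and $P',w',\Pi'$ their data. If $|Y'-Y|\leq D|w|$ and $e^{-1}\leq|w'|/|w|\leq e$, then
\[\dist(Y'-Y,\Pi)\leq30K|w|.\]
\end{lemma}

\begin{proof}
There is nothing to prove if $k=q$. Suppose that $k<q$ and that the lemma fails along a subsequence. Translate the transverse coordinate so that $Y=0$, and divide it by $|w|$. Let $\tau$ be the new position of the second particle. We may assume that $\tau,P,P',w,w'$ converge, and we keep the same letters for the limits.

We may also assume that the profiles $Z_i$ of the two histories converge, to $Z$ and $\widetilde Z$. Both limits satisfy \eqref{e:zyg} on $\R$, vanish at $0$ and $1$, and are at least $1/3$ at $-1$. In particular neither is a polynomial of degree at most $2$. Define affine coordinates $\omega$ on $\Pi$ and $\omega'$ on $\tau+\Pi'$ by
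\[\omega(\xi+sw)=s\quad(\xi\in P),\qquad\omega'(\tau+\xi+sw')=s\quad(\xi\in P').\]

\emph{Step 1: common futures.} At least $j^{1/3}$ steps remain in the block, and at most $T$. The two reference points differ by a leafwise displacement of size at most $\delta_1$ and a transverse one of size at most $e^{-\kappa'j}$. By Lemma \ref{l:couple}, we can couple the two walks so that, with probability at least $1/2$, they have the same holonomy and end at a negligible distance from each other. A good particle survives the block with probability $1-o(1)$, since otherwise $Z^\xi=0$.

Let $A$ be the linear holonomy of the remaining steps of the first walk. By goodness and Lemma \ref{l:flag}, there is an event $\Omega'$ of probability at least $1/3$ on which:
\begin{itemize}
\item the coupling succeeds and both walks survive;
\item all ratios $s_{l+1}(A)/s_l(A)$ are at most $e^{-cj^{1/3}}$;
\item the end-of-block profiles of the two displaced particles converge to $Z$ and $\widetilde Z$ respectively, locally in measure with respect to $\xi$.
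\end{itemize}
Let $\nu$ be a limit of the laws of $E=(E_{k-1}(A),E_k(A))$ conditioned on $\Omega'$. By Lemma \ref{l:flag},
\begin{equation}\label{e:transv}
\text{for }l=k-1,k,\text{ any fixed $l$-plane is transverse to $E_l$ for $\nu$-almost every }E.
\end{equation}

\emph{Step 2: a functional equation.} Take $E\in\Supp\nu$ transverse to $P,P',\Pi,\Pi'$, and choose outcomes in $\Omega'$ whose flags converge to $E$. Let $U$ be the function $u$, taken on the final transversal of the first walk, pulled back by the holonomy and read in our rescaled coordinate. By the leafwise H\"older bound, the second walk gives the same function up to a negligible error.

We integrate $U$ against smooth test functions on $k$-planes. Up to a negligible error such an integral is a combination of averages on balls of radius $e^{-j^{1/5}}$, to whose images $(\mathrm D_k)$ applies. In particular we may replace the holonomy of either walk by its linear part.

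Let $\hat w\in w+P$ and $\hat w'\in w'+P'$ be the vectors lying in $E_{k-1}(A)$. They satisfy \eqref{e:star} for the first and the second walk respectively: the two linear holonomies differ only by a change of chart and an error $e^{-c\kappa'j}$. By \eqref{e:smooth} and the choice of $\Omega'$, we have, in the sense of distributions,
\[H_*^{-1}\partial_{\hat w}U\to Z''\circ\omega\ \text{ on }\Pi,\qquad H_*^{-1}\partial_{\hat w'}U\to\widetilde Z''\circ\omega'\ \text{ on }\tau+\Pi'.\]

Let $\pi$ be the projection onto $\Pi$ along $E_k(A)$. On bounded parts of $\tau+\Pi'$, the map $A(\id-\pi)$ and its derivative are $O(s_{k+1})$, whereas $\conorm{A\pi|_{\Pi'}}$ is of order $s_k$. By $(\mathrm D_k)$, $U-U\circ\pi$ is negligible against test functions on $\tau+\Pi'$. Moreover $\pi\hat w'\in\Pi\cap E_{k-1}(A)=\R\hat w$. In the limit, writing $\pi\hat w'=\alpha\hat w$ with $\alpha\neq0$, we get
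\[\widetilde Z''\circ\omega'=\alpha\,Z''\circ\omega\circ\pi\qquad\text{on }\tau+\Pi'.\]
Differentiate along $P'$. Since $Z'''\neq0$, we find that $\omega\circ\pi$ is constant along $P'$. Thus $\omega\circ\pi=\gamma_E\circ\omega'$ for an invertible affine map $\gamma_E$ of $\R$, of slope $\alpha$, and
\begin{equation}\label{e:func}
\widetilde Z''=\gamma_E'\cdot Z''\circ\gamma_E\qquad\text{for $\nu$-almost every }E.
\end{equation}

\emph{Step 3: solving the equation.} First suppose that $\gamma_E(s')=s$, for some fixed $s,s'$, on a set of positive $\nu$-measure. For these flags $\pi(\tau+s'w'-sw)\in P$. If the vector $\tau+s'w'-sw$ were not in $P$, it would span with $P$ a fixed $k$-plane meeting $E_k$, contrary to \eqref{e:transv}. Hence
\begin{equation}\label{e:meet}
\tau+s'w'\in\Pi.
\end{equation}

Let $\Gamma$ be the closed group of affine maps $\gamma$ such that $\gamma'\cdot Z''\circ\gamma=Z''$. By \eqref{e:func}, the maps $\gamma_E$ lie in one coset $\Gamma\gamma_0$. If $\Gamma$ is discrete, then $\gamma_E(0)$ takes countably many values, and \eqref{e:meet} gives $\tau\in\Pi$.

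Otherwise the identity component of $\Gamma$ is nontrivial. It does not contain the translations, because $Z'''\neq0$. So it is the group of positive homotheties centered at a point $s_*$, and $\Gamma$ fixes $s_*$. Then $\gamma_E(s')=s_*$ almost surely, where $s'=\gamma_0^{-1}(s_*)$, and \eqref{e:meet} holds for this $s'$.

By \eqref{e:func}, $\widetilde Z''$ is homogeneous of degree $-1$ about $s'$. Hence $\widetilde Z''(s)=c_\pm/(s-s')$ on the two sides of $s'$, and \eqref{e:zyg} gives $|c_\pm|\leq3K$. If $|s'|\geq2$, then
\[1/3\leq\widetilde Z(1)+\widetilde Z(-1)-2\widetilde Z(0)\leq3K/(|s'|-1).\]
So $|s'|\leq10K$ in any case, and $\dist(\tau,\Pi)\leq10eK<30K$. This is a contradiction.
\end{proof}

\paragraph{Counting trajectories --} Divide time into \emph{stages} $[t,t+N]$, with $t$ a multiple of $N$. Let $A$ be the linear holonomy of a stage. The stage is \emph{regular} if:
\begin{itemize}
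\item the particle is good at time $t$;
\item the reference walk satisfies $I(x_t,x_{t+N})\geq N$;
\item the angles $\angle(P_t,E_{k-1}(A))$ and $\angle(\Pi_t,E_k(A))$ are at least $1/N$, whenever the two spaces are nonzero.
\end{itemize}
By Lemmas \ref{l:typical}(1) and \ref{l:flag}, the expected number of irregular stages completed alive by time $\sigma T$ is $O(N^{-c}j/N)+o(j)$. On $\Omega$ there are at least $cj/N$ stages. Let $\eps>0$, and take first $N$ and then $j$ large. By \eqref{e:Omega},
\begin{equation}\label{e:lower}
\PP\big(\Omega\text{ holds and the proportion of irregular stages is at most }\eps\big)\geq1/(4K).
\end{equation}

The \emph{cell} of a particle consists of its chart, its leafwise cube, the integer part $J$ of its depth, and the cube of the grid of mesh $e^{-J}$ which contains its transverse coordinate. Fix a pattern of regular and irregular stages. Let $\mathsf p_t$ be the maximum, over all cells, of the probability that the particle is alive, has not been stopped before time $t$, has followed the pattern, and lies in that cell at time $t$.

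The square of the distance between the particle and its reference point is at most $e^{CT}R^2|w_t|^2=o(|w_t|)$. So during a stage the particle moves by the holonomy, up to an error much smaller than its cell. A given cell can thus be reached from at most $e^{CN}$ cells, and $\mathsf p_{t+N}\leq e^{CN}\mathsf p_t$. The choice of $\xi_0$ at the start of a block costs an additional factor at most $(CR)^q$.

\begin{lemma}\label{l:count}
For a regular stage, $\mathsf p_{t+N}\leq(KN)^Ce^{-c_0N}\mathsf p_t$.
\end{lemma}

\begin{proof}
Fix the final cell $Q$, a point $v^*$ in it, and a lift of $v^*$ to the universal cover of its leaf. If a stage ends in $Q$, its reference path stays within $e^{-\kappa'j}$ of this leaf. It therefore slides to a path in the cover ending in the tile of $v^*$. Call the tile $\mathsf T$ where this path starts the \emph{origin} of the stage. The origin determines the initial chart, the initial leafwise cube and the holonomy map.

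There are at most $e^{CN}$ origins. Those of regular stages occur in the sum of Lemma \ref{l:typical}(2), where $x'$ is the base point of $v^*$. By Lemma \ref{l:couple}(2), given the history up to time $t$, the probability of ending in $Q$ with origin $\mathsf T$ is at most the corresponding term of that sum, plus $o(1)$. It remains to show that, given $Q$ and $\mathsf T$, a regular stage can start in at most $(KN)^C$ cells.

There are $O(N)$ possible values of $J$. Fix one, and take two such stages. Let $Y,Y'$ be their initial transverse coordinates, and let $w,\Pi,A$ refer to the first stage. Both end in $Q$, so
\[|A(Y'-Y)|\leq C|w_{t+N}|\leq CNs_k(A)|w|.\]
The second inequality comes from the angle between $P_t$ and $E_{k-1}(A)$. It follows that $Y'-Y$ is within $CN|w|$ of $E_k(A)$, and that $|Y'-Y|\leq e^{CN}|w|$. By Lemma \ref{l:rigid}, $Y'-Y$ is also within $30K|w|$ of $\Pi$. The angle between $\Pi$ and $E_k(A)$ is at least $1/N$, so $|Y'-Y|\leq CKN^2|w|$. This proves the lemma.
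\end{proof}

\paragraph{End of the proof --} On $\Omega$, at time $n=\sigma T\geq cj$, the particle lies in one of at most $Ce^{q\kappa n}$ cells. There are at most $2^{n/N}$ patterns. Hence the probability in \eqref{e:lower} is at most
\[C\sum_{n\geq cj}e^{q\kappa n}\,2^{n/N}\,(CR)^{qn/T}\,e^{C\eps n}\,(KN)^{Cn/N}\,e^{-c_0(1-\eps)n}.\]
Recall that $q\kappa=c_0/4$ and $\log R=o(T)$. Choose $\eps$ with $(C+c_0)\eps\leq c_0/4$, then $N$ large in terms of $\eps$ and $K$, and let $j\to\infty$. The general term is at most $e^{-c_0n/4}$, so the sum tends to $0$. This contradicts \eqref{e:lower}.

Thus $\|u\|_a$ is bounded on $\UU$ for every $a\geq2$, and Proposition \ref{p:DT} follows. \hfill$\square$

\section{From equicontinuity to finiteness}\label{s:fin}

We now prove Theorem \ref{t:main}, still assuming that (i) and (ii) fail. Let $\E_-$ be the set of contracting ergodic Gibbs $u$-states and $\E_+$ the set of the other ergodic ones. Their supports are closed and $\W^{cu}$-saturated. By (F2), every nonempty closed $\W^{cu}$-saturated set carries an ergodic Gibbs $u$-state.

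\subsection{The ergodic Gibbs $u$-states}

\begin{proposition}\label{p:finite}
The set $\E_-\cup\E_+$ is finite, and its elements have pairwise disjoint supports.
\end{proposition}

\begin{proof}
Let $\phi$ be Lipschitz with $\|\phi\|_\infty\leq1$. Then $u_{z,\phi}\in\UU$ for $z$ close to $1$. If $\mu\in\E_+$, then $\rho=1$ on $\Supp\mu$. If $\mu\in\E_-$, then $\prod\rho(v_n)=0$ almost surely. The ergodic theorem and Theorem \ref{t:equi} give, at \emph{every} point of $\Supp\mu$,
\begin{equation}\label{e:limit}
\lim_{z\to1}u_{z,\phi}=\int\phi\,d\mu\quad\text{if }\mu\in\E_+,\qquad\lim_{z\to1}u_{z,\phi}=0\quad\text{if }\mu\in\E_-.
\end{equation}
Let $\mu\in\E_+$, and let $\mu'\neq\mu$ be ergodic. We can choose $\phi$ so that the two limits differ by at least $1$. If $\mu'\in\E_-$, take $\phi=1$. Otherwise use that $\mu$ and $\mu'$ are mutually singular. By Theorem \ref{t:equi}, the two supports are at distance at least some $\delta_2>0$, independent of $\mu$ and $\mu'$. In particular $\E_+$ is finite.

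A limit of distinct elements of $\E_-$ gives no mass to any of the open sets $O_\mu$. So it is a convex combination of elements of $\E_+$. But it is supported at distance at least $\delta_2$ from their supports, which is absurd. Hence $\E_-$ is finite.

Finally, let $\mu\in\E_-$ and let $\mu'$ be an ergodic Gibbs $u$-state supported in $\Supp\mu$. By the above, $\mu'\in\E_-$. The open set $O_{\mu'}$ meets $\Supp\mu$, so $\mu(O_{\mu'})>0$ and $\mu'=\mu$. Two supports that intersect would carry a common ergodic Gibbs $u$-state, so the supports are disjoint.
\end{proof}

\subsection{Basins and minimal sets}

\paragraph{The basins --} For $\mu\in\E_+$ choose a Lipschitz function $0\leq\phi\leq1$, equal to $1$ on $\Supp\mu$ and to $0$ on the other supports. Let $u_\mu$ be a uniform limit of $u_{z,\phi}$ along a sequence $z\to1$. It is continuous, and by \eqref{e:limit} it equals $1$ on $\Supp\mu$ and $0$ on the other supports. Moreover $u_\mu(v)=\rho(v)\EE_vu_\mu(v_1)$.

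Run the walk, without killing, from any point $v$. The bounded submartingales $u_\mu(v_n)$ converge almost surely. By the law of large numbers for martingales, almost surely every limit of the empirical measures of $(v_n)$ is stationary. It is therefore a convex combination of elements of $\E_-\cup\E_+$. So each $u_\mu(v_n)$ tends to $0$ or $1$, and there are two cases.

If $u_\mu(v_n)\to1$ for some $\mu\in\E_+$, the empirical measures converge to $\mu$. The set $\Supp\mu$ is $\W^{cu}$-saturated, and $v_n$ is at bounded unstable distance from $G_{t_n}\bar v$. Hence all limits of the time averages of $\bar v$ are supported in $\Supp\mu$. By (F2) they are almost surely Gibbs $u$-states, so $\bar v\in\B(\mu)$.

Otherwise the walk visits some $O_\mu$, with $\mu\in\E_-$, infinitely often. By L\'evy's zero-one law, $p_\mu(v_n)$ converges to the indicator of $\{\bar v\in\B(\mu)\}$. So again $\bar v\in\B(\mu)$.

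By Lemma \ref{l:shadow}(2), the basins cover almost all of every unstable leaf. By (F1) they cover almost all of every sphere $T^1_x\F$. For $\mu\in\E_+$ the first case gives $p_\mu\geq u_\mu$, and for $\mu\in\E_-$ we have $p_\mu>1/2$ on $O_\mu$. Thus each $p_\mu$ is positive on a nonempty open set. By (F1) and Fubini's theorem, each $\mu$ is physical.

\paragraph{The minimal sets --} Let $\mathcal M_\mu\subset M$ be the projection of $\Supp\mu$. It is closed, and it is saturated because a center-unstable leaf projects onto a leaf of $\F$. If $v\in\Supp\mu$, then almost every vector of $W^u(v)$ is in $\B(\mu)$, by (F2) and Proposition \ref{p:finite}. So almost every direction at any point of $\mathcal M_\mu$ is in $\B(\mu)$. The sets $\mathcal M_\mu$ are therefore pairwise disjoint.

Every minimal set of $\F$ carries an ergodic Gibbs $u$-state, hence equals some $\mathcal M_\mu$. Every $\mathcal M_\mu$ contains a minimal set, hence is minimal. This proves (iii), and Theorem \ref{t:main}. \hfill$\square$

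\section{Foliations of codimension two}\label{s:two}

\paragraph{Proof of Corollary \ref{c:two} --} Suppose that there is no transverse invariant measure, and let $\mu$ be an ergodic Gibbs $u$-state. We claim that $\lambda_q<0$. This is the argument of \cite[\S2.1]{AY}, which does not use conformality.

The entropy of $\mu$ is at least the sum $\Lambda^u$ of the leafwise unstable exponents. If $\lambda_q\geq0$, the negative exponents of the flow are the leafwise stable ones, whose sum is $-\Lambda^u$. Ruelle's inequality for $G_{-1}$ is then an equality. By \cite{LY}, $\mu$ is a Gibbs $s$-state, contrary to (F3).

So for $q=2$ a non-contracting state has $\lambda_1\geq0>\lambda_2$. It is degenerate exactly when $\cS_1$ is a line field, and this line is the contracted Oseledets line of almost every direction. Now apply Theorem \ref{t:main}. \hfill$\square$

\paragraph{The obstruction occurs --} Let $(M_0,\F_0)$ be the suspension of a cocompact Fuchsian group acting on $\R\PP^1$. Its leaves are hyperbolic and it has no transverse invariant measure. Foliate $M_0\times S^1$ by the sets $L\times\{s\}$, where $L$ is a leaf of $\F_0$. This codimension two foliation has no transverse invariant measure either, since one would project to $\F_0$. It has infinitely many minimal sets. It has no physical measure, because each basin lies in a single level of the coordinate $s$. Here $\lambda_1=0>\lambda_2$, and the normal line of $\F_0$ is the invariant line field.

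\paragraph{An example with a positive exponent --} Let $\Sigma$ be a closed hyperbolic surface of genus $4$, and map $\pi_1(\Sigma)$ onto the free group on four generators. Let two generators act on $\mathbb T^2$ by matrices generating $\mathrm{SL}_2(\mathbb Z)$. Let the other two act by the time-$\eps$ maps of two gradient flows with disjoint critical sets. Consider the suspension, with the leafwise metric lifted from $\Sigma$. For $\eps\neq0$ it has no transverse invariant measure.

For $\eps=0$, a Gibbs $u$-state on the projectivization of $\NN$ projects to one on the $\R\PP^1$-bundle associated with the linear representation. The latter is contracting by \cite{AY}. The projective derivative of $A\in\mathrm{SL}_2(\R)$ at a unit vector $w$ is $|Aw|^{-2}$, so the tautological line has a positive exponent. By the proof of Lemma \ref{l:ld}, there is $n$ with $\inf_{v,|w|=1}\EE_v\log|A_nw|>0$.

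This inequality persists for small $\eps$, because the walk is lifted from a fixed walk on $T^1\Sigma$. Then every ergodic Gibbs $u$-state has $\lambda_1>0$. An invariant contracted line field would lift such a state to a stationary measure on the projective bundle with negative exponent, which the inequality forbids. By Corollary \ref{c:two}, conclusion (iii) holds for small $\eps\neq0$, although no Gibbs $u$-state is contracting.

\end{document}
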